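\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16cm,textheight=23.1cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bg}{\mathfrak b}
\newcommand{\dg}{\mathfrak d}
\newcommand{\I}{\mathfrak I}
\newcommand{\Mac}{\mathfrak S_\omega}
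\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The AKS theorem without a splitting]{The AKS theorem without a splitting and the Macaev threshold for Lax equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Adler--Kostant--Symes theorem for Banach Lie algebras which requires neither a splitting into subalgebras nor a Lie group. The $R$-matrix only has to map an ideal into the ambient algebra. We apply it to the Lax equations $\dot L=[L,\Pi(L^k)]$ of the Iwasawa decomposition and obtain a dichotomy for every normed ideal of compact operators. If the singular values satisfy $\sum_n s_n^k/n<\infty$ on the ideal, as they do on the trace class, the flow is global and real analytic. Otherwise its time-$t$ maps, $t\neq0$, are nowhere locally uniformly continuous, and the generic orbit is nowhere differentiable. On bounded Hermitian operators, the oscillation of the time-$t$ map at $L$ is shown to equal the diameter of the essential spectrum of $L$.
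\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Adler--Kostant--Symes (AKS) theorem \cite{adler,kostant,symes80,semenov} produces commuting Hamiltonian flows from a splitting of a Lie algebra and integrates them by a factorization in the group. A Banach version was obtained by Goli\'nski and Tumpach \cite[Theorem~3.16]{GT}. It gives integral curves for small times under three hypotheses: the Lie algebra is a topological direct sum $\g=\g_+\oplus\g_-$, the three algebras integrate to a Banach Lie group and two Lie subgroups, and the phase space is a Lie--Poisson space also for the $R$-bracket. Its main application \cite[Proposition~6.4]{GT} is to the equations
\begin{equation}\label{lax}
\dot L=[L,\Pi(L^k)],\qquad k=1,2,\dots,
\end{equation}
on the Schatten classes $L^p(\Hc)$, $1<p\le2$. Here $\Pi$ is the projection onto skew-Hermitian operators along upper triangular ones.

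This application relies on Belti\c t\u a's Iwasawa decomposition for $1<p<\infty$ \cite{beltita}, hence on the boundedness of the triangular truncation, which already fails on the trace class. On the other hand, the $QR$ formula of Symes \cite{symes82} makes sense for every bounded operator. Deift, Li and Tomei used it to define the Toda flow on bounded symmetric operators \cite{DLT}, see also \cite{li}. The Hilbert--Schmidt case is studied in \cite{BR}, and Ong and Remling \cite{OR} handle an unbounded generator in the case of Jacobi matrices. It is therefore natural to ask which hypothesis should replace the splitting, and on which spaces \eqref{lax} is a differential equation with a smooth flow.

In the present paper we answer both questions. Theorem~\ref{thm:AKS} is an AKS theorem from which all three hypotheses above are removed. It also gives uniqueness, the exact lifespan and a completeness criterion. Theorem~\ref{thm:main}, our main result, shows that for \eqref{lax} the new hypothesis is optimal. On a normed ideal $\I$ of compact operators, the flow is real analytic if
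\begin{equation}\tag{$M_k$}\label{Mk}
\sum_{n\ge1}\frac{s_n(x)^k}{n}<\infty\qquad\text{for all }x\in\I .
\end{equation}
If \eqref{Mk} fails, the flow is not uniformly continuous on any ball, and for generic initial data there is no differentiable solution at all. Finally, Theorem~\ref{thm:osc} computes the exact size of the discontinuity of the Deift--Li--Tomei flow in the operator norm. This flow is continuous at a Hermitian operator $L$ if and only if $L$ is a scalar plus a compact operator. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:osc} are new even for the Toda flow $k=1$.

Several ingredients are known. The algebra behind Theorem~\ref{thm:AKS} is that of \cite{semenov}, in the form of relative Rota--Baxter operators \cite{BGN,JSZ}. Defining the factors by linear differential equations is standard, see \cite{CN,BR}. The role of the Macaev ideal for the linear operator of triangular truncation is classical \cite{GK2,STZ}. Davidson and Huang \cite{DH} characterized a universal triangular factorization property by the Macaev condition, and exhibited triangular matrices with constant diagonal which are almost unitary but far from the identity. Qi and He \cite{QH} recently used related estimates for Cholesky factors to study compressed shifts. The same phenomenon underlies our negative results.

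\subsection{Structure of the paper}

Section~\ref{sec:R} introduces relative $R$-matrices and contains the abstract AKS theorem. In section~\ref{sec:Lax} we construct the flow of \eqref{lax} on all bounded operators and prove the dichotomy for normed ideals. We also treat there the equations associated with upper and lower triangular operators. Section~\ref{sec:Toda} is devoted to bounded Hermitian operators.

\subsection{Notation and basic properties}

Let $\Hc$ be a complex Hilbert space with orthonormal basis $(e_n)_{n\ge1}$. Bounded operators form the algebra $L^\infty(\Hc)$ with norm $\|\cdot\|$, and are identified with their matrices. Finite matrices are extended by zeros when needed. We put $\|T\|=\infty$ if a matrix $T$ does not define a bounded operator. This norm is lower semicontinuous for entrywise convergence. The singular values of a compact operator are $s_1(x)\ge s_2(x)\ge\cdots$.

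A \textbf{normed ideal} is a nonzero two-sided ideal $\I$ of $L^\infty(\Hc)$, consisting of compact operators, with a complete norm such that $\|axb\|_\I\le\|a\|\,\|x\|_\I\|b\|$ and $\|x\|_\I=\|x\|$ for $x$ of rank one. Then $\|x\|\le\|x\|_\I$. Moreover, if $y\in\I$ and $s_n(x)\le s_n(y)$ for all $n$, then $x\in\I$ and $\|x\|_\I\le\|y\|_\I$ \cite[Ch.~III]{GK1}. The \textbf{Macaev ideal} $\Mac$ is the normed ideal with norm $\|x\|_\omega=\sum_n s_n(x)/n$.

Write $x=x_{--}+x_0+x_{++}$ for the strictly lower, diagonal and strictly upper parts of a matrix, and set
\[
\Pi(x)=x_{--}-(x_{--})^*+i\im x_0 .
\]
Thus $\Pi$ is real linear, $\Pi(x)$ is skew-Hermitian, and $x-\Pi(x)$ is upper triangular with real diagonal. By Macaev's theorem there is an absolute constant $C\ge1$ such that
\begin{equation}\label{macaev}
\|x_{++}\|\le C\|x\|_\omega,\qquad \|\Pi(x)\|\le C\|x\|_\omega\qquad(x\in\Mac),
\end{equation}
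see \cite[Ch.~III]{GK2}, or \cite[Lemma~2.2]{QH} for a short proof.

\section{Relative \texorpdfstring{$R$}{R}-matrices on a Banach Lie algebra}\label{sec:R}

\subsection{Definition of relative \texorpdfstring{$R$}{R}-matrices}

Let $\g$ be a real Banach Lie algebra. A \textbf{module} is a Banach space $V$ with a continuous representation $\rho:\g\to\mathcal L(V)$. We write $x\cdot v=\rho(x)v$ and $e^x\cdot v=e^{\rho(x)}v$. A \textbf{Banach ideal} is an ideal $\dg\subset\g$ with its own complete norm, for which the inclusion and the bracket $\g\times\dg\to\dg$ are continuous. In particular $\dg$ is a module.

\begin{definition}
A \textbf{relative $R$-matrix} is a bounded linear map $R:\dg\to\g$ such that
\begin{equation}\label{mCYBE}
[Rx,Ry]=R\big([Rx,y]+[x,Ry]\big)-[x,y]\qquad\forall x,y\in\dg .
\end{equation}
We put $R_\pm=\frac12(R\pm\id)$ and $[x,y]_R=\frac12\big([Rx,y]+[x,Ry]\big)\in\dg$.
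\end{definition}

The modified classical Yang--Baxter equation \eqref{mCYBE} makes sense because $\dg$ is an ideal, although $R$ need not preserve $\dg$. The usual computation \cite[Proposition~3.4]{GT} shows that $[\cdot,\cdot]_R$ is a Lie bracket on $\dg$. Substituting $R=2R_+-\id$, one sees that \eqref{mCYBE} is equivalent to
\begin{equation}\label{RB}
[R_+x,R_+y]=R_+[x,y]_R=R_+\big([R_+x,y]+[x,R_+y]-[x,y]\big).
\end{equation}

\begin{example}\label{ex:R}
Let $\g_\pm\subset\g$ be subalgebras with $\g_+\cap\g_-=0$ and $\dg\subset\g_++\g_-$. Suppose that the component map $\dg\ni x\mapsto x_+\in\g$ is bounded, and put $Rx=x_+-x_-$. Then $[x,y]_R=[x_+,y_+]-[x_-,y_-]$, so \eqref{RB} holds. Neither $\g$ nor $\dg$ has to split.

By \eqref{macaev}, this applies to $\g=L^\infty(\Hc)$ and $\dg=\Mac$, with $\g_+$ the skew-Hermitian operators and $\g_-$ the upper triangular operators with real diagonal. Here $R_+=\Pi$. It also applies to the strictly upper triangular and the lower triangular operators, with $R_+x=x_{++}$.
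\end{example}

\subsection{Functions in involution}

Fix a relative $R$-matrix $R:\dg\to\g$ and a module $\bg$.

\begin{definition}
A map $P:\bg\to\dg$ is a \textbf{Lax map} if
\[
P(e^x\cdot\mu)=e^x\cdot P(\mu)\quad\text{and}\quad P(\mu)\cdot\mu=0\qquad\forall x\in\g,\ \mu\in\bg .
\]
A \textbf{solution} of the associated equation
\begin{equation}\label{aks}
\dot\mu=R_+P(\mu)\cdot\mu=R_-P(\mu)\cdot\mu
\end{equation}
is a $C^1$ curve $\mu$ in $\bg$ which satisfies \eqref{aks} and for which $P\circ\mu$ is continuous.
\end{definition}

Lax maps arise from invariant functions. Suppose that $\langle\cdot,\cdot\rangle:\bg\times\dg\to\R$ is a continuous non-degenerate pairing with $\langle x\cdot\mu,y\rangle=-\langle\mu,[x,y]\rangle$ for $x\in\g$. Let $\mathcal A$ be the algebra of smooth functions $F$ on $\bg$ whose derivatives have the form $D_\mu F=\langle\cdot,\nabla_\mu F\rangle$ with $\nabla_\mu F\in\dg$. Put
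\[
\{F,H\}_R(\mu)=\langle\mu,[\nabla_\mu F,\nabla_\mu H]_R\rangle .
\]
We call $H\in\mathcal A$ \textbf{invariant} if $D_\mu H(x\cdot\mu)=0$ for all $x\in\g$ and $\mu\in\bg$.

\begin{proposition}\label{prop:inv}
If $H\in\mathcal A$ is invariant, then $\nabla H$ is a Lax map and
\[
\{F,H\}_R(\mu)=D_\mu F\big(R_+\nabla_\mu H\cdot\mu\big)\qquad\forall F\in\mathcal A .
\]
In particular, \eqref{aks} with $P=\nabla H$ is the Hamilton equation of $H$, and invariant functions are in involution.
\end{proposition}

\begin{proof}
The function $s\mapsto H(e^{sx}\cdot\mu)$ is constant. Differentiating $H(e^x\cdot\mu)=H(\mu)$ in $\mu$ and using the invariance of the pairing gives the equivariance of $\nabla H$. For $y\in\dg$ we have $\langle\nabla_\mu H\cdot\mu,y\rangle=-\langle y\cdot\mu,\nabla_\mu H\rangle=0$, hence $\nabla_\mu H\cdot\mu=0$. Finally,
\[
\{F,H\}_R(\mu)=\tfrac12D_\mu F(R\nabla_\mu H\cdot\mu)-\tfrac12D_\mu H(R\nabla_\mu F\cdot\mu).
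\]
The last term vanishes, and $\frac12R\nabla_\mu H\cdot\mu=R_+\nabla_\mu H\cdot\mu$.
\end{proof}

\subsection{Integral curves and the factorization problem}

Let $x$ be a continuous curve in $\g$, defined on an interval containing $0$. In any module, denote by $U_x(t)$ the solution of $\dot U=\rho(x(t))U$ with $U(0)=\id$.

\begin{lemma}\label{lem:equiv}
If $P$ is a Lax map, then $P(U_x(t)\mu)=U_x(t)P(\mu)$.
\end{lemma}

\begin{proof}
Near a given $t_0$, solve the equation
\[
\dot\theta=\frac{\ad\theta}{e^{\ad\theta}-1}\,x(t),\qquad\theta(t_0)=0,
\]
in $\g$. By the formula for the derivative of the exponential, $U_x(t)=e^{\rho(\theta(t))}U_x(t_0)$ in every module. So for $t$ near $t_0$ the identity holds at $t$ if and only if it holds at $t_0$. It holds at $t=0$, hence on the whole interval.
\end{proof}

\begin{theorem}\label{thm:AKS}
Let $R:\dg\to\g$ be a relative $R$-matrix, $P:\bg\to\dg$ a Lax map and $\mu_0\in\bg$. Put $y_0=P(\mu_0)$, and let $Y:I\to\dg$ be the maximal solution of the quadratic equation
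\begin{equation}\label{universal}
\dot Y=[R_+Y,Y],\qquad Y(0)=y_0 .
\end{equation}
Then we have:
\begin{enumerate}
\item Equation \eqref{aks} has a unique maximal solution starting at $\mu_0$. It is defined exactly on $I$, is real analytic in $t$, and is given by
\[
\mu(t)=U_{R_+Y}(t)\mu_0=U_{R_-Y}(t)\mu_0 .
\]
If $P$ is real analytic, then so is the flow $(t,\mu_0)\mapsto\mu(t)$.
\item In every module, $e^{-t\rho(y_0)}=U_{R_+Y}(t)^{-1}U_{R_-Y}(t)$ for $t\in I$. Suppose moreover that $\g$ is the Lie algebra of a Banach Lie group. For a continuous curve $y:J\to\dg$ on an interval $J\ni0$, define $g_\pm$ by $\dot g_\pm g_\pm^{-1}=R_\pm y$, $g_\pm(0)=e$. Then
\begin{equation}\label{fact}
\exp(-ty_0)=g_+(t)^{-1}g_-(t)\qquad\forall t\in J
\end{equation}
if and only if $J\subset I$ and $y=Y$ on $J$.
\item If $e^{\ad R_+x}$ is an isometry of $\dg$ for every $x\in\dg$, then $I=\R$.
\item The flows of two Lax maps commute for small times, and for all times if both are complete.
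\end{enumerate}
\end{theorem}

\begin{proof}
(1) A continuous curve $y$ in $\dg$ solves \eqref{universal} if and only if
\begin{equation}\label{fixed}
y(t)=U_{R_+y}(t)\,y_0 .
\end{equation}
Put $\mu(t)=U_{R_+Y}(t)\mu_0$. By Lemma~\ref{lem:equiv} and \eqref{fixed} we have $P(\mu(t))=Y(t)$, so $\mu$ is a solution. Since $Y\cdot\mu=0$, it also satisfies $\dot\mu=R_-Y\cdot\mu$, which gives the second formula.

Conversely, let $\nu$ be a solution starting at $\mu_0$, and put $y=P\circ\nu$. Then $\nu(t)=U_{R_+y}(t)\mu_0$, so $y$ satisfies \eqref{fixed} by Lemma~\ref{lem:equiv}. Hence $y$ is a restriction of $Y$ and $\nu$ is a restriction of $\mu$.

The pair $(\mu,Y)$ is the integral curve through $(\mu_0,P(\mu_0))$ of a continuous polynomial vector field on $\bg\oplus\dg$. The analyticity statements follow.

(2) Put $h=g_+^{-1}g_-$. Since $R_+-R_-=\id$, we have
\[
\dot hh^{-1}=-\Ad_{g_+}^{-1}y=-U_{R_+y}^{-1}\,y .
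\]
Thus \eqref{fact} is equivalent to \eqref{fixed}. In a module, the same computation for $h=U_{R_+Y}^{-1}U_{R_-Y}$ gives $\dot hh^{-1}=-\rho(U_{R_+Y}^{-1}Y)=-\rho(y_0)$.

(3) On $\dg$, the operator $U_{R_+Y}(t)$ is a norm limit of finite products of isometries $e^{\tau\ad R_+Y(t_j)}$. By \eqref{fixed} the norm of $Y$ is constant. The vector field \eqref{universal} is bounded on bounded sets, so $I=\R$.

(4) Let $P_1,P_2$ be Lax maps. On the module $\bg\oplus\dg\oplus\dg$, with points $w=(\mu,y_1,y_2)$, consider the vector fields $Z_j(w)=R_+y_j\cdot w$ and their flows $\psi^j$. By Lemma~\ref{lem:equiv} these flows preserve the graph $\mathcal G$ of $(P_1,P_2)$, and on $\mathcal G$ they are the lifts of the two flows in question. By \eqref{RB},
\begin{align*}
D_wZ_2(Z_1)-D_wZ_1(Z_2)&=\big(R_+[R_+y_1,y_2]+R_+[y_1,R_+y_2]-[R_+y_1,R_+y_2]\big)\cdot w\\
&=R_+[y_1,y_2]\cdot w .
\end{align*}
Since $e^{sP_1(\mu)}\cdot\mu=\mu$, the equivariance of $P_2$ gives $[P_1(\mu),P_2(\mu)]=0$. So the bracket of $Z_1$ and $Z_2$ vanishes on $\mathcal G$. For $w\in\mathcal G$, the vector $(D_w\psi^1_s)^{-1}Z_2(\psi^1_sw)$ is therefore independent of $s$. Consequently $t\mapsto\psi^1_s\psi^2_tw$ is the integral curve of $Z_2$ through $\psi^1_sw$.
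\end{proof}

\begin{remark}
One recovers \cite[Theorem~3.16]{GT} by taking $\dg=\g=\g_+\oplus\g_-$, $x\cdot\mu=-\mu\circ\ad_x$ and $P=\nabla H$. Indeed, curves $g_\pm$ in subgroups with Lie algebras $\g_\pm$ are exactly those in (2), with $y=\dot g_+g_+^{-1}-\dot g_-g_-^{-1}$. Even in this case, no condition on $R^*$ is needed. Statement (2) adds that the solution lives exactly as long as the factorization can be continued.
\end{remark}

\section{Lax equations on normed ideals}\label{sec:Lax}

\subsection{The flow on bounded operators}

Fix $k\ge1$. If $L$ is bounded, the rows and columns of $\Pi(L^k)$ are square summable. Hence
\[
X_k(L)=[L,\Pi(L^k)]
\]
is a well-defined matrix. Its entries are sequentially continuous in $L$ for the strong-$*$ topology, in which $L_j\to L$ means that $L_j\to L$ and $L_j^*\to L^*$ strongly. A \textbf{weak solution} of \eqref{lax} is a strong-$*$ continuous curve in $L^\infty(\Hc)$ whose entries are differentiable and satisfy $\dot L=X_k(L)$. Every norm differentiable solution is a weak solution.

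The Gram--Schmidt process, applied to $(ge_n)$, writes each invertible $g$ uniquely as $g=QB$. Here $Q=:\kappa(g)$ is unitary, and $B$ is invertible and upper triangular with positive diagonal. Each column of $Q$ depends continuously on $g$. Since $Q$ is unitary, $\kappa$ is continuous from the norm topology to the strong-$*$ topology. Define
\begin{equation}\label{flow}
\Phi_t(L)=Q^*LQ=BLB^{-1},\qquad\text{where }e^{tL^k}=QB .
\end{equation}
This is the flow of \cite{symes82,DLT}. We claim no novelty for the next proposition. We prove it so that there is no ambiguity about the solutions to which our negative results refer.

\begin{proposition}\label{prop:weak}
For every $L_0\in L^\infty(\Hc)$, the curve $\Phi_t(L_0)$ is the only weak solution of \eqref{lax} starting at $L_0$, on any interval containing $0$. In particular $\Phi_{t+s}=\Phi_t\circ\Phi_s$.
\end{proposition}

\begin{proof}
Along a curve $L(t)$ put $N=L^k$ and $S=N-\Pi(N)$. Then $S$ is the unique upper triangular matrix with real diagonal such that $S+S^*=N+N^*$. Equation \eqref{lax} reads $\dot L=SL-LS$, or equivalently
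\begin{equation}\label{weak2}
S^*L+\dot L+LS=(N+N^*)L .
\end{equation}
Derivatives are taken entrywise. For $B$ upper triangular we put $\Gamma=B^*B$ and $\Theta=B^*LB$. The entries of these matrices are finite sums.

Let $L(t)=\Phi_t(L_0)$, with $B(t)$ as in \eqref{flow}, so that $\Gamma=e^{tN_0^*}e^{tN_0}$ with $N_0=L_0^k$. The upper left corners of $B$ are the Cholesky factors of those of $\Gamma$, so the entries of $B$ are smooth. From $\dot\Gamma=N_0^*\Gamma+\Gamma N_0=B^*(N+N^*)B$ we get $\dot BB^{-1}=S$. Since $\Theta=\Gamma L_0$, the entries of $L$ are smooth and $\dot\Theta=B^*(N+N^*)LB$. This is \eqref{weak2}.

Conversely, let $L$ be a weak solution. It is locally bounded. Define an upper triangular $B(t)$ with positive diagonal by solving $\dot B=SB$, $B(0)=1$, corner by corner. For finitely supported $\xi$,
\[
\tfrac d{dt}\|B\xi\|^2=\langle B\xi,(N+N^*)B\xi\rangle ,
\]
so $B$ and $B^{-1}$ are locally bounded in norm. Put $\Lambda=B^{-1}LB=\Gamma^{-1}\Theta$. We have $\dot\Gamma=B^*(N+N^*)B$, and $\dot\Theta=\dot\Gamma\Lambda$ by \eqref{weak2}. Hence $\Gamma$, $\Theta$ and $\Lambda$ are locally Lipschitz in norm, and
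\[
\Gamma(t+s)\big(\Lambda(t+s)-\Lambda(t)\big)=\int_t^{t+s}\dot\Gamma(\tau)\big(\Lambda(\tau)-\Lambda(t)\big)\,d\tau=O(s^2),
\]
where the integral is taken in the weak sense. Thus $\Lambda\equiv L_0$. It follows that $\dot\Gamma=N_0^*\Gamma+\Gamma N_0$, so $\Gamma=e^{tN_0^*}e^{tN_0}$ and $e^{tN_0}B^{-1}$ is unitary. Therefore $L=BL_0B^{-1}=\Phi_t(L_0)$.
\end{proof}

By \eqref{flow}, $\Phi_t$ preserves every normed ideal, its norm and its Hermitian part. We will also use the scaling relation
\begin{equation}\label{scaling}
\Phi_t(\lambda L)=\lambda\,\Phi_{\lambda^kt}(L),\qquad\lambda>0 .
\end{equation}

\subsection{The Macaev threshold}

\begin{theorem}\label{thm:main}
Let $\I$ be a normed ideal and $k\ge1$.
\begin{enumerate}
\item If \eqref{Mk} holds, then $X_k$ is a continuous polynomial vector field on $\I$. It is complete, and its flow $\Phi:\R\times\I\to\I$ is real analytic. The flows for all $k$ satisfying \eqref{Mk} commute.
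\item Suppose that \eqref{Mk} fails, and let $\Ec$ be either $\I$ or its Hermitian part.
\begin{enumerate}
\item For every $t\ne0$, the map $\Phi_t:(\Ec,\|\cdot\|_\I)\to(L^\infty(\Hc),\|\cdot\|)$ is not uniformly continuous on any nonempty open set.
\item There is a dense $G_\delta$ subset of $\Ec$ whose elements $L$ satisfy, for every $t\in\R$,
\[
\|X_k(\Phi_tL)\|=\infty\qquad\text{and}\qquad\lim_{s\to0}\frac{\|\Phi_{t+s}L-\Phi_tL\|}{|s|}=\infty .
\]
In particular, no norm differentiable solution of \eqref{lax} starts at such an $L$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{example}
Condition \eqref{Mk} holds for all $k$ on $L^p(\Hc)$, $1\le p<\infty$, and on $\Mac$. The new Schatten case is $p=1$, where $\Pi$ does not preserve the ideal. Pair $\bg=L^1(\Hc)$ with $\dg=\Mac$ by $\im\Tr(\mu x)$. By Proposition~\ref{prop:inv}, the equations \eqref{lax} on the trace class are the Hamilton equations of the functions $-\frac1{k+1}\im\Tr\mu^{k+1}$, which are in involution. On the ideal of all compact operators, \eqref{Mk} fails for all $k$.
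\end{example}

\begin{example}
For $a>0$ put $\pi_n=(1+\log n)^{-a}$, and let $\I_a$ be the ideal with norm $\sup_n\big(\sum_{j\le n}s_j(x)\big/\sum_{j\le n}\pi_j\big)$. Since $\sum_{j\le n}\pi_j=O(n\pi_n)$, it consists of the operators with $s_n(x)=O(\pi_n)$. So \eqref{Mk} holds if and only if $ka>1$. On $\I_a$ the flows with $k\le1/a$ fall under (2), and all later flows are analytic.
\end{example}

\begin{remark}
The word ``uniformly'' cannot be omitted in (2a). If unitaries $Q_j$ tend to $Q$ strongly-$*$, then $\|Q_j^*xQ_j-Q^*xQ\|_\I\to0$ for $x$ of rank one, hence for $x$ in the closure of the finite rank operators. So $\Phi:\R\times\I\to\I$ is continuous whenever these are dense in $\I$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We first show that $c=\sup_{\|x\|_\I\le1}\sum_ns_n(x)^k/n$ is finite. Otherwise, by homogeneity, there are diagonal operators $x_j$ with nonnegative non-increasing entries such that $\|x_j\|_\I\le2^{-j}$ and $\sum_ns_n(x_j)^k/n\ge j$. Then $\sum_jx_j\in\I$ violates \eqref{Mk}.

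Now $s_{k(n-1)+1}(x_1\cdots x_k)\le\prod_js_n(x_j)$, so H\"older's inequality gives
\[
\|x_1\cdots x_k\|_\omega\le k\sum_n\frac1n\prod_js_n(x_j)\le kc\prod_j\|x_j\|_\I .
\]
Thus $P(L)=-L^k$ is a continuous polynomial map $\I\to\Mac$. It is a Lax map for the commutator action of $\g=L^\infty(\Hc)$ on $\bg=\I$. For the relative $R$-matrix with $R_+=\Pi$ from Example~\ref{ex:R}, equation \eqref{aks} is \eqref{lax}. The operators $e^{\ad\Pi(x)}$ are unitary conjugations, hence isometries of $\Mac$. Theorem~\ref{thm:AKS} gives complete, commuting, real analytic flows. They coincide with \eqref{flow} by Proposition~\ref{prop:weak}.
\end{proof}

\subsection{Small matrices with fast orbits}

The first lemma is a form of the well-known sharpness of \eqref{macaev}, compare \cite{GK2,DH,STZ}.

\begin{lemma}\label{lem:sharp}
For $a_1\ge\dots\ge a_m\ge0$ there is a positive semidefinite matrix $A$ of size $n=4m$, with eigenvalues $a_1,\dots,a_m,0,\dots,0$, such that $\|\Pi(A)\|\ge\frac14\|A\|_\omega$.
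\end{lemma}

\begin{proof}
Let $T$ be the skew-Hermitian matrix $T_{lj}=\sgn(j-l)$. If $z^n=-1$, then
\[
\sum_jT_{lj}z^j=\sum_{d=1}^{n-1}z^{l+d}=\frac{1+z}{1-z}\,z^l .
\]
So $T$ has orthonormal eigenvectors $f_j$ with eigenvalues $i\cot\frac{(2j-1)\pi}{2n}$, $1\le j\le n$. Put $A=\sum_{j\le m}a_j|f_j\rangle\langle f_j|$ and $v=n^{-1/2}(1,\dots,1)$. Since $\Pi(A)_{jl}=\sgn(j-l)A_{jl}$, and $\cot x\ge\frac\pi{4x}$ on $(0,\frac\pi4]$, we get
\[
|\langle v,\Pi(A)v\rangle|=\frac{|\Tr TA|}n=\sum_{j\le m}\frac{a_j}n\cot\frac{(2j-1)\pi}{2n}\ge\sum_{j\le m}\frac{a_j}{4j}.\qedhere
\]
\end{proof}

The next lemma is the heart of the proof. A perturbation which is negligible in $\I$ can rotate a rank one projection at any prescribed speed, through a fixed angle. With $C$ as in \eqref{macaev}, put
\[
\delta=\frac1{2400\,C^2},\qquad\Omega_0=200\cdot2^kC .
\]

\begin{lemma}\label{lem:fast}
Suppose that \eqref{Mk} fails. For all $\Omega\ge\Omega_0$, $r\in(0,1]$ and $\varepsilon>0$ there is a finite Hermitian matrix $M=rE+Z$, with $E$ an orthogonal projection of rank one and $\|Z\|_\I\le\varepsilon$, such that
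\begin{equation}\label{fast}
\|X_k(\Phi_sM)\|\ge\frac{r\Omega}{16}\qquad\text{and}\qquad\|\Phi_sM-\Phi_{s'}M\|\ge\frac{r\Omega}{16}\,|s-s'|
\end{equation}
whenever $|s|,|s'|\le\delta/\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le r/(400C)$. Take $x\in\I$ with $\sum_js_j(x)^k/j=\infty$, and define $c_m>0$ by $c_m^k\sum_{j\le m}s_j(x)^k/j=\Omega$. Then $c_m\to0$. Fix $m$ with $c_m\|x\|_\I\le\varepsilon$. Let $A$ be given by Lemma~\ref{lem:sharp} for $a_j=(c_ms_j(x))^k$, and let $Z=A^{1/k}$. Then
\[
\|Z\|_\I\le\varepsilon,\qquad\|A\|_\omega=\Omega,\qquad\|\Pi(A)\|\ge\Omega/4 .
\]
Let $\xi$ be a unit eigenvector of the skew-Hermitian matrix $\Pi(A)$, for an eigenvalue of modulus $\|\Pi(A)\|$. Add one zero row and column, with basis vector $\eta$. Let $E$ be the projection onto $\xi+\eta$, and put $W=r[E,\Pi(A)]$. Evaluating $W$ between the unit vectors $(\xi\pm\eta)/\sqrt2$ gives
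\begin{equation}\label{W}
\|W\|\ge\tfrac r2\|\Pi(A)\|\ge r\Omega/8 .
\end{equation}

Put $M=rE+Z$, so that $\|M\|\le2$. The difference $M^k-A=\sum_{j=0}^{k-1}M^j(rE)Z^{k-1-j}$ is a sum of operators of rank at most one. Hence $\|M^k-A\|_\omega\le2^k$ and $\|M^k\|_\omega\le2\Omega$.

Write $M(s)=\Phi_sM=Q^*MQ$. Differentiating $e^{sM^k}=QB$ gives $\dot Q=Q\,\Pi(M(s)^k)$. The Macaev norm is unitarily invariant, so \eqref{macaev} yields $\|\Pi(M(s)^k)\|\le2C\Omega$. For $|s|\le\delta/\Omega$ we deduce that $\|Q-1\|\le2C\delta$, and therefore
\[
\|M(s)-rE\|\le\varepsilon+4C\delta r,\qquad\|M(s)^k-A\|_\omega\le2^k+4C\delta\Omega .
\]
Now
\[
X_k(M(s))-W=\big[M(s)-rE,\Pi(M(s)^k)\big]+r\big[E,\Pi(M(s)^k-A)\big].
\]
Using \eqref{macaev} once more, we obtain
\[
\|X_k(M(s))-W\|\le4C\Omega\varepsilon+2^{k+1}Cr+24C^2\delta r\Omega\le\frac{3r\Omega}{100}\le\frac{r\Omega}{16}.
\]
Together with \eqref{W}, this gives the first inequality in \eqref{fast}. Integrating $\dot M(s)-W$ gives the second.
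\end{proof}

These matrices can be inserted near any point of $\Ec$.

\begin{lemma}\label{lem:insert}
Let $L_0\in\Ec$, $n\ge1$ and $\eta>0$. There is $L'\in\Ec$ with $\|L'-L_0\|_\I<\eta$ which vanishes on $n$ consecutive rows and the corresponding columns. If $L'\oplus N$ is obtained by inserting there an $n\times n$ matrix $N$, then
\[
\Phi_t(L'\oplus N)=\Phi_tL'\oplus\Phi_tN,\qquad X_k(L'\oplus N)=X_k(L')\oplus X_k(N).
\]
\end{lemma}

\begin{proof}
Let $F$ be the projection onto the span of $e_{l+1},\dots,e_{l+n}$, and put $L'=(1-F)L_0(1-F)$. Then $\|L'-L_0\|_\I\le n(\|FL_0\|+\|L_0F\|)$. This tends to $0$ as $l\to\infty$, because $L_0$ is compact. The formula for $\Phi_t$ follows from the uniqueness of the factorization $QB$, and the formula for $X_k$ is immediate.
\end{proof}

\subsection{Lax equations beyond the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2a)]
Consider the open ball in $\Ec$ with center $L_0$ and radius $4r$, where $r\le1$. For large $\Omega$, take $M$ from Lemma~\ref{lem:fast} with $\varepsilon=r$, so that $\|M\|_\I\le2r$. Put
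\[
N=\Phi_{-t}M,\qquad\lambda=\Big(1+\frac\delta{t\Omega}\Big)^{1/k}.
\]
By \eqref{scaling} we have $\Phi_t(\lambda N)=\lambda\Phi_{\delta/\Omega}M$, while $\Phi_tN=M$. Hence \eqref{fast} gives
\[
\|\lambda N-N\|_\I\le2r|\lambda-1|,\qquad\|\Phi_t(\lambda N)-\Phi_tN\|\ge\frac{\delta r}{16}-2r|\lambda-1| .
\]
Take $L'$ from Lemma~\ref{lem:insert} with $\eta=r$. For large $\Omega$, both $L'\oplus N$ and $L'\oplus\lambda N$ lie in the ball. As $\Omega\to\infty$ we have $\lambda\to1$. So their distance tends to $0$, while their images under $\Phi_t$ remain at distance at least $\delta r/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2b)]
Let $\varphi(J)$ be the $\I$-norm of an orthogonal projection of rank $J$. We claim that
\begin{equation}\label{phi}
\inf_J\varphi(J)/J=0 .
\end{equation}
For $x\in\I$, average the diagonal matrix with entries $s_1(x),\dots,s_J(x)$ over cyclic permutations. This gives $\frac{\varphi(J)}J\sum_{j\le J}s_j(x)\le\|x\|_\I$. If \eqref{phi} were false, then $\I\subset L^1(\Hc)$ and \eqref{Mk} would hold.

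For an integer $m\ge1$ put
\[
\mathcal F_m=\{L\in\Ec:\ \|X_k(\Phi_tL)\|\le m\text{ for some }t\in[-m,m]\}.
\]
The entries of $X_k(\Phi_tL)$ are continuous in $(t,L)$, and $[-m,m]$ is compact. So $\mathcal F_m$ is closed. Let us show that it has empty interior.

Given $J$, put
\[
\Omega=\frac{J\delta}m,\qquad r=\frac{32m}\Omega=\frac{32m^2}{\delta J}.
\]
Let $\eta>0$. By \eqref{phi}, and since $\varphi\ge1$, we can choose $J$ so that $\Omega\ge\Omega_0$, $r\le1$ and $r\varphi(J)<\eta/2$. Take $M=rE+Z$ from Lemma~\ref{lem:fast} with $\varepsilon=\eta/(2J)$. Cover $[-m,m]$ by $J$ closed intervals of length $2m/J=2\delta/\Omega$, with midpoints $t_1,\dots,t_J$, and put
\[
N=\Phi_{-t_1}M\oplus\dots\oplus\Phi_{-t_J}M .
\]
This Hermitian matrix is unitarily equivalent to the direct sum of $J$ copies of $M$. Hence $\|N\|_\I\le r\varphi(J)+J\varepsilon<\eta$.

If $t$ lies in the $j$-th interval, then the $j$-th block of $\Phi_tN$ is $\Phi_{t-t_j}M$. By \eqref{fast},
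\[
\|X_k(\Phi_tN)\|\ge r\Omega/16=2m\qquad\forall t\in[-m,m].
\]
By Lemma~\ref{lem:insert}, every $L_0\in\Ec$ lies within $2\eta$ of an operator $L'\oplus N$, and this operator is not in $\mathcal F_m$.

By Baire's theorem, $\Ec\setminus\bigcup_m\mathcal F_m$ is a dense $G_\delta$ set. Its elements satisfy $\|X_k(\Phi_tL)\|=\infty$ for all $t$. By Proposition~\ref{prop:weak}, the difference quotients converge entrywise to $X_k(\Phi_tL)$. By lower semicontinuity, their norms tend to infinity.
\end{proof}

\subsection{Upper and lower triangular operators}

The same threshold governs the second family of Lax equations in \cite[Proposition~7.3]{GT}.

\begin{corollary}
The matrix $[L,(L^k)_{++}]$ defines a bounded operator for every $L\in\I$ if and only if \eqref{Mk} holds. In that case the equation $\dot L=[L,(L^k)_{++}]$ has a real analytic local flow on $\I$, with lifespans given by Theorem~\ref{thm:AKS}(2).
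\end{corollary}

\begin{proof}
If \eqref{Mk} holds, apply Theorem~\ref{thm:AKS} to $P(L)=-L^k$ and $R_+x=x_{++}$. For Hermitian $L$, the matrix $T=[L,(L^k)_{++}]$ satisfies $T+T^*=-X_k(L)$. So the converse follows from Theorem~\ref{thm:main}(2b).
\end{proof}

\section{The Toda flow on bounded Hermitian operators}\label{sec:Toda}

\subsection{Oscillation and the essential spectrum}

For a bounded Hermitian operator $L$, put
\[
\osc\Phi_t(L)=\lim_{\varepsilon\to0}\ \sup\|\Phi_tL'-\Phi_tL''\| ,
\]
where $L'$ and $L''$ run over the Hermitian operators within $\varepsilon$ of $L$ in the operator norm.

\begin{theorem}\label{thm:osc}
For every $k\ge1$, every $t\ne0$ and every bounded Hermitian operator $L$,
\[
\osc\Phi_t(L)=\diam\sigma_{\mathrm{ess}}(L).
\]
In particular, the restriction of $\Phi_t$ to Hermitian operators is norm continuous at $L$ if and only if $L$ is the sum of a real scalar and a compact operator.
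\end{theorem}

The lower bound rests on the following lemma. It says that the unitary factor of an operator arbitrarily close to the identity can exchange two spectral subspaces.

\begin{lemma}\label{lem:swap}
Let $M$ be a bounded Hermitian operator with eigenvalues $\alpha<\beta$ of infinite multiplicity. For every $\varepsilon>0$ there is an invertible $g$ with $\|g-1\|\le e^\varepsilon-1$ such that $q=\kappa(g)$ satisfies
\[
\|q^*Mq-M\|\ge\beta-\alpha-2\varepsilon .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sharp} with $a_1=\dots=a_m=1$ and $m$ large. Subtract the diagonal, which does not change $\Pi(A)$, and rescale. We obtain a Hermitian $n\times n$ matrix $A$ with zero diagonal, $\|A\|\le\varepsilon$ and $\|\Pi(A)\|=\pi$. Let $\xi\in\C^n$ be a unit vector with $\Pi(A)\xi=\pm i\pi\xi$.

Each of the two eigenspaces of $M$ contains unit vectors orthogonal to any finite set of basis vectors. Truncating and normalizing such vectors, we find finitely supported unit vectors $u_1,v_1,\dots,u_n,v_n$, each supported strictly after the previous one, with
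\[
\|(M-\alpha)u_j\|\le\varepsilon/\sqrt n,\qquad\|(M-\beta)v_j\|\le\varepsilon/\sqrt n .
\]
Let $V:\C^n\to\Hc$ be the isometry sending the $j$-th basis vector to $w_j=(u_j+v_j)/\sqrt2$. The operator $|w_j\rangle\langle w_l|$ is strictly lower triangular for $j>l$ and strictly upper triangular for $j<l$. Since $A$ has zero diagonal, it follows that
\[
VAV^*=h+c,\qquad h=V\Pi(A)V^*,
\]
with $c$ strictly upper triangular and of finite rank.

Put $g=e^he^c$, so that $q=\kappa(g)=e^h$. The curve $\gamma(s)=e^{sh}e^{sc}$ satisfies
\[
\dot\gamma=\big(e^{sh}VAV^*e^{-sh}\big)\gamma,
\]
and $e^{sh}$ is unitary. Hence $\|g-1\|\le e^\varepsilon-1$.

Consider the unit vectors $u=\sum_j\xi_ju_j$ and $v=\sum_j\xi_jv_j$. Since $u+v=\sqrt2\,V\xi$, we have $q(u+v)=-(u+v)$. Since $u-v$ is orthogonal to the range of $V$, we have $q(u-v)=u-v$. Thus $qu=-v$. Moreover $\|(M-\alpha)u\|\le\varepsilon$ and $\|(M-\beta)v\|\le\varepsilon$, so
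\[
\langle u,(q^*Mq-M)u\rangle=\langle v,Mv\rangle-\langle u,Mu\rangle\ge\beta-\alpha-2\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $\alpha$ and $\beta$ be the minimum and the maximum of $\sigma_{\mathrm{ess}}(L)$.

\emph{Upper bound.} By functional calculus, $L=\frac{\alpha+\beta}2+K+T$ with $K$ compact and $\|T\|\le\frac{\beta-\alpha}2$. As $L'\to L$ in norm, the unitary factor $Q'$ in \eqref{flow} tends to $Q$ strongly-$*$. Since $K$ is compact,
\[
\Phi_tL'=\tfrac{\alpha+\beta}2+Q^*KQ+Q'^*TQ'+o(1)
\]
in norm. Hence $\osc\Phi_t(L)\le2\|T\|\le\beta-\alpha$.

\emph{Lower bound.} The oscillation is upper semicontinuous in $L$, and $\beta-\alpha$ is continuous in $L$. It therefore suffices to prove the lower bound on a dense set. We may thus assume that $\alpha<\beta$ and that the spectrum of $L$ is a finite set of nonzero numbers with distinct moduli. Then $\alpha$ and $\beta$ are eigenvalues of infinite multiplicity of $M=\Phi_tL$.

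Write $e^{tL^k}=QB$, so that $\Gamma=e^{2tL^k}=B^*B$. By our assumption on the spectrum, $x\mapsto e^{2tx^k}$ maps a neighborhood of $\sigma(L)$ homeomorphically onto a neighborhood of $\sigma(\Gamma)$. Let $\psi$ be the inverse map. For $g$ close to $1$ put
\[
\Gamma_g=(gB)^*(gB),\qquad L_g=\psi(\Gamma_g).
\]
Then $L_g$ is Hermitian, $e^{tL_g^k}=\Gamma_g^{1/2}$, and $L_g\to L$ in norm as $g\to1$.

Write $g=qb$ with $q=\kappa(g)$. Since $\Gamma_g=(bB)^*(bB)$, the unitary factor of $e^{tL_g^k}$ is
\[
Q_g=\Gamma_g^{1/2}B^{-1}b^{-1}=\big(\Gamma_g^{1/2}B^{-1}g^{-1}\big)\,q .
\]
As $g\to1$, the operator in parentheses tends in norm to $\Gamma^{1/2}B^{-1}=Q$. Consequently
\[
\|\Phi_tL_g-q^*Mq\|\to0\qquad\text{as }g\to1 .
\]
Taking $g$ from Lemma~\ref{lem:swap} and letting $\varepsilon\to0$, we obtain $\liminf\|\Phi_tL_g-\Phi_tL\|\ge\beta-\alpha$.
\end{proof}

\begin{example}
The free Jacobi matrix, with zeros on the diagonal and ones next to it, has essential spectrum $[-2,2]$. On tridiagonal matrices the Toda flow is the flow of a continuous polynomial vector field. On all Hermitian matrices, its oscillation at the free Jacobi matrix equals $4$ at every time $t\neq0$.
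\end{example}

\subsection{Discontinuity in time}

On bounded operators, even a single orbit can fail to be continuous.

\begin{proposition}
For every $k\geq1$ there is a bounded Hermitian operator $L$ such that $t\mapsto\Phi_tL$ is norm discontinuous at every $t\in\R$.
\end{proposition}

\begin{proof}
For $m\ge1$, apply Lemma~\ref{lem:fast} to the ideal of all compact operators, with $r=\varepsilon=1$ and $\Omega_m=\Omega_0+m$. We get matrices $M_m$ of norm at most $2$. Cover $[-m,m]$ by finitely many closed intervals of length $2\delta/\Omega_m$, with midpoints $t_{m,j}$, and put $L=\bigoplus_{m,j}\Phi_{-t_{m,j}}M_m$.

Let $t\in\R$ and $m\ge|t|$. There is $s_m=\pm\delta/\Omega_m$ such that $t$ and $t+s_m$ lie in the same interval of the $m$-th covering. By \eqref{fast} we have $\|\Phi_{t+s_m}L-\Phi_tL\|\ge\delta/16$, while $s_m\to0$.
\end{proof}

\end{document}
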